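\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\NS}{\mathrm{NS}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Bourgain's junta theorem on quantum Boolean cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantum version of Bourgain's junta theorem. A contraction on $n$ qubits whose geometric ($L^1$) noise sensitivity at rate $\delta$ is at most $\eps\sqrt\delta$ is $O(\eps)$-close to an operator on $2^{1/\sqrt\delta}$ qubits, and both powers of $\delta$ are optimal. For quantum Boolean functions with small $L^2$-influences we prove Bourgain's sharp lower bounds on the usual noise sensitivity and on the Fourier tail. The zero noise limit of the first bound gives the quantum KKL theorem. We then show that the Fourier weight above level $k$ forces a quantum Boolean function to be close to a junta at the threshold $2^{-\Theta(k^2)}$, in contrast with the classical threshold $k^{-1/2}$. Finally, the high order KKL inequality for $L^2$-influences is false in every order $k\ge8$.
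\end{abstract}

\maketitle

\section{Introduction}
A recurring theme in the analysis of Boolean functions $f:\{-1,1\}^n\to\{-1,1\}$ is that a function which resists perturbation must be governed by a few of its variables. The theorem of Kahn, Kalai and Linial (KKL) \cite{KKL} finds one influential variable. Friedgut's theorem \cite{Fri} approximates every function of bounded total influence by a junta, that is, by a function of boundedly many variables. Bourgain's theorem \cite{Bou} reaches the same conclusion as soon as the function is sufficiently more stable under noise than majority. The book \cite{O} describes these results and their uses.

Montanaro and Osborne \cite{MO} proposed to build the same theory for \emph{quantum Boolean functions}, the self-adjoint unitaries on $n$ qubits. Rouz\'e, Wirth and Zhang \cite{RWZ} proved KKL, Talagrand and Friedgut theorems in terms of $L^1$-influences, also called geometric influences. Blecher, Gao and Xu \cite{BGX} used random restrictions to obtain a dimension free KKL theorem for these influences, and they also proved a high order version. Further inequalities appear in \cite{JLLZ1,CL}, and Jiao, Lin, Luo and Zhou \cite{JLLZ2} recently proved the original KKL conjecture for $L^2$-influences. Two other problems are raised in \cite[Section 7]{BGX}. One is a quantum form of Bourgain's theorem, where the obstacle is that a restriction of a quantum Boolean function need not be Boolean. The other is the high order KKL theorem for $L^2$-influences. This paper treats both.

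We first recall the classical statements, in the sharp form due to Kindler, Kirshner and O'Donnell \cite{KKO} (see also \cite{EKLM}). Write $W_{>k}[f]$ for the Fourier weight above level $k$, and $\NS_\delta[f]$ for twice the probability that $f$ changes when each bit is resampled with probability $\delta$.
\begin{itemize}
\item[(B1)] If $\NS_\delta[f]\le\eps\sqrt\delta$, then $f$ is $O(\eps)$-close to a junta on $2^{O(1/\delta)}\eps^{-O(1)}$ variables.
\item[(B2)] If all influences of $f$ are small enough, then $\NS_\delta[f]\ge c\sqrt\delta\,\Var[f]$ and $W_{>k}[f]\ge c\,\Var[f]/\sqrt k$.
\item[(B3)] If $W_{>k}[f]\le\eps/\sqrt k$, then $f$ is $O(\eps)$-close to a junta on $2^{O(k)}\eps^{-O(1)}$ variables.
\end{itemize}
Classically these are three faces of one theorem. For qubits they behave differently, and we find the quantum form of each.

Let $\tau$ be the normalized trace on $M_2(\C)^{\otimes n}$, with Schatten norms $\|\cdot\|_p$ and operator norm $\|\cdot\|$. For $R\subset[n]$, let $E_R$ be the conditional expectation that traces out the qubits in $R$, and put $d_j=\mathbb I-E_{\{j\}}$. The $L^p$-influences are $\Inf^p_j[A]=\|d_jA\|_p^p$, and $\Inf^p[A]$ is their sum. We define the \emph{$L^p$-noise sensitivity} by
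\[
\NS^p_\delta[A]=\E_R\|A-E_RA\|_p^p,
\]
where $R$ contains each qubit independently with probability $\delta$. Thus $\NS^p_\delta[A]/\delta\to\Inf^p[A]$ as $\delta\to0$. We omit the superscript when $p=2$. For a classical Boolean function, viewed as a diagonal matrix, both $\NS^1_\delta$ and $\NS^2_\delta$ equal the quantity used above.

An \emph{$m$-junta} is an operator acting on at most $m$ qubits, and $A$ is \emph{$\eps$-close} to $B$ if $\|A-B\|_2^2\le\eps$. The operator nearest to $A$ among those acting on $J$ is $E_{J^c}A$. Our main result is the quantum form of (B1).

\begin{thm}\label{thm:1}
There is an absolute constant $C$ with the following property. Let $A\in M_2(\C)^{\otimes n}$ with $\|A\|\le1$, and let $m\ge2$. Then there is $J\subset[n]$ with $|J|\le m$ such that for all $0<\delta\le1$,
\begin{equation}\label{eq:1}
\|A-E_{J^c}A\|_2^2\le C\Big(\frac1{\sqrt\delta}+\frac1{\delta\log m}\Big)\NS^1_\delta[A].
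\end{equation}
In particular, if $\NS^1_\delta[A]\le\eps\sqrt\delta$, then $A$ is $O(\eps)$-close to a $2^{1/\sqrt\delta}$-junta. The junta can be taken quantum Boolean if $A$ is.
\end{thm}

Up to the value of $C$, inequality \eqref{eq:1} is optimal for every pair $(\delta,m)$; see Remark \ref{rem:sharp}. The size of the junta does not depend on $\eps$, and it improves on (B1) even for classical functions. As $\delta\to0$ one obtains a Friedgut theorem of the kind proved in \cite{RWZ}.

Our second result is the quantum form of (B2). It involves only $L^2$ quantities.

\begin{thm}\label{thm:2}
There are absolute constants $C,c>0$ such that the following holds. Let $A$ be a nonconstant quantum Boolean function and $\theta=\max_j\Inf_j[A]$. Then
\begin{align}
\Var[A]&\le C\Big(\frac1{\sqrt\delta}+\frac1{\delta\log(e/\theta)}\Big)\NS_\delta[A]&&\text{for }0<\delta\le1,\label{eq:2a}\\
W_{>k}[A]&\ge c\,\frac{\Var[A]}{\sqrt k}&&\text{for integers }1\le k\le c\log(1/\theta).\label{eq:2b}
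\end{align}
\end{thm}

Letting $\delta\to0$ in \eqref{eq:2a} gives $\Var[A]\le Cn\theta/\log(e/\theta)$, and hence $\theta\gtrsim\Var[A]\log n/n$. So Theorem \ref{thm:2} contains the quantum KKL theorem of \cite{JLLZ2}, which is not used in the proof.

Statement (B3) does not survive. Our third result locates the true threshold, which is $2^{-\Theta(k^2)}$ for fixed $\eps$.

\begin{thm}\label{thm:3}
There are absolute constants $C$ and $k_0$ such that the following hold.
\begin{itemize}
\item[(i)] Let $A\in M_2(\C)^{\otimes n}$ be unitary and let $k,m\ge1$ be integers. Then there is $J\subset[n]$ with $|J|\le m$ and
\[
\|A-E_{J^c}A\|_2^2\le C^k\Big(\frac1m+W_{>k}[A]^{1/(2k)}\Big).
\]
In particular, if $W_{>k}[A]\le(C^{-k}\eps)^{2k}$, then $A$ is $2\eps$-close to a $\lceil C^k/\eps\rceil$-junta.
\item[(ii)] For all $k\ge k_0$, $0<\eps\le1/9$ and $m\ge1$, there is a quantum Boolean function $A$ with $W_{>k}[A]\le(2^{-k}\eps)^{k/10}$ which is not $\eps$-close to any $m$-junta.
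\end{itemize}
\end{thm}

Since $\NS_\delta\le k\delta+W_{>k}$ for these functions, part (ii) with $\delta=k^{-4}$ also shows that $\NS^1_\delta$ cannot be replaced by $\NS_\delta$ in Theorem \ref{thm:1}.

Finally, let $d_I=\prod_{j\in I}d_j$. The high order KKL inequality states that
\begin{equation}\label{eq:high}
\max_{|I|=k}\|d_IA\|_p^p\ge c_k\Big(\frac{\log n}n\Big)^kW_{\ge k}[A].
\end{equation}
It holds for classical Boolean functions \cite{P}, and for all contractions when $p=1$ \cite[Theorem 1.2]{BGX}. For $p=2$ it can fail by the whole logarithmic factor.

\begin{thm}\label{thm:4}
For all $n>k\ge8$ there is a traceless quantum Boolean function $A$ on $n$ qubits with $W_{\ge k}[A]>0$ and
\[
\max_{|I|=k}\|d_IA\|_2^2\le2\binom{n-1}{k}^{-1}W_{\ge k}[A].
\]
\end{thm}

The proofs of Theorems \ref{thm:1} and \ref{thm:2} use two nested random restrictions and a Khintchine type l  bound for the linear part, a scheme that goes back to Bourgain \cite{Bou} (compare \cite{EKLM}). We never fix the values of the remaining qubits. They stay as matrix coefficients, and the lower bound is proved by duality against a truncated random sum. This step is modelled on the Haagerup--Musat proof of the noncommutative Khintchine inequality \cite{HM} and on the Rosenthal inequalities of \cite{JX}. For Theorem \ref{thm:2} we show in addition that the test operator almost commutes with $A$. The relation $A^2=\one$ is then applied to $A$ itself rather than to its restrictions.

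Section 2 collects notation and two lemmas on random restrictions. Theorems \ref{thm:1}--\ref{thm:4} are proved in Sections 3--6, and Section 7 discusses what remains open.

\section{Preliminaries on Quantum Boolean Analysis}
We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$. A \emph{$q$-random subset} of a set contains each of its elements independently with probability $q$.

\subsection{Fourier expansion and hypercontractivity}
Let $\sigma_0=\one,\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. The Pauli strings $\sigma_s=\sigma_{s_1}\otimes\dots\otimes\sigma_{s_n}$, $s\in\{0,1,2,3\}^n$, form an orthonormal basis, and we expand $A=\sum_s\widehat A_s\sigma_s$. Put $\supp s=\{j:s_j\ne0\}$ and $|s|=|\supp s|$. The map $E_R$ keeps the terms with $\supp s\cap R=\emptyset$, and $d_I$ keeps those with $I\subset\supp s$. We write $E_j=E_{\{j\}}$.

The operators $A^{\le k}$ and $A^{>k}$ consist of the terms with $|s|\le k$ and $|s|>k$. We say that $A$ has degree at most $k$ if $A=A^{\le k}$. Set $W_{>k}[A]=\|A^{>k}\|_2^2$ and $\Var[A]=W_{>0}[A]$, define $W_{\ge k}$ in the same way, and let
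\[
W_{\sim d}[A]=\sum_{d/2<|s|\le d}|\widehat A_s|^2.
\]

The depolarizing semigroup is $P_tA=\sum_se^{-t|s|}\widehat A_s\sigma_s$. The maps $E_R$ and $P_t$ are unital, completely positive and trace preserving. Hence they contract every $\|\cdot\|_p$ and satisfy the Kadison--Schwarz inequality $\Phi(B)^2\le\Phi(B^2)$ for $B=B^*$. We use hypercontractivity \cite{MO} (see \cite[Lemma 2.2]{BGX} for general operators) in the forms
\begin{equation}\label{eq:hyp}
\|P_tB\|_{1+e^{2t}}\le\|B\|_2,\qquad\|B^{\le k}\|_p\le(p-1)^{k/2}\|B^{\le k}\|_2\quad(p\ge2).
\end{equation}
Together with $\|B\|_2\le\|B\|_1^{1/3}\|B\|_4^{2/3}$, this gives
\begin{equation}\label{eq:12}
\|B\|_2\le3^k\|B\|_1\qquad\text{if $B$ has degree at most }k.
\end{equation}

We shall truncate with $\chi_M(t)=\max(-M,\min(t,M))$. It satisfies
\begin{equation}\label{eq:clip}
|t-\chi_M(t)|\le\frac{t^2}{4M},\qquad0\le t(t-\chi_M(t))\le\frac{t^4}{M^2}.
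\end{equation}
Since $\chi_M$ is $1$-Lipschitz, comparing matrix entries in eigenbases of self-adjoint $Y$ and $Y'$ shows that for every $B$,
\begin{equation}\label{eq:lip}
\|\chi_M(Y)B-B\chi_M(Y')\|_2\le\|YB-BY'\|_2.
\end{equation}

\subsection{Noise sensitivity}
\begin{lem}\label{lem:ns}
Let $A\in M_2(\C)^{\otimes n}$ and $0<\delta\le1$.
\begin{itemize}
\item[(i)] The ratio $\NS_\delta[A]/\delta$ is nonincreasing in $\delta$, and it is at least $\Var[A]$. For real $r>0$,
\[
W_{>r}[A]\le2\max\big(1,(r\delta)^{-1}\big)\NS_\delta[A].
\]
\item[(ii)] If $\|A\|\le1$, then $\|A-E_RA\|_2^2\le\|A-E_RA\|_1$ for every $R$.
\item[(iii)] If $R\subset R'$, then $\|A-E_RA\|_1\le2\|A-E_{R'}A\|_1$.
\item[(iv)] If $b\ge1$ is an integer and $\delta'=1-(1-\delta)^b$, then $\NS^1_{\delta'}[A]\le b\,\NS^1_\delta[A]$.
\end{itemize}
\end{lem}
\begin{proof}
By Parseval's identity, $\NS_\delta[A]=\sum_s(1-(1-\delta)^{|s|})|\widehat A_s|^2$. Part (i) follows from concavity in $\delta$ and from the estimate, valid for integers $r\ge0$,
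\begin{equation}\label{eq:elem}
\tfrac12\min(1,r\delta)\le1-(1-\delta)^r\le\min(1,r\delta).
\end{equation}
For (ii), use $\|A-E_RA\|_2^2=\tau(A^*(A-E_RA))$. For (iii), use $A-E_RA=(\mathbb I-E_R)(A-E_{R'}A)$. For (iv), write a $\delta'$-random set as a union of $b$ independent $\delta$-random sets, and use
\[
A-E_{R\cup R'}A=(A-E_RA)+E_R(A-E_{R'}A).\qedhere
\]
\end{proof}

\subsection{Random restrictions}\label{sec:rr}
Fix $A=A^*$ with $\|A\|\le1$, a set $Q\subset[n]$, and a real number $\ell\ge1$. Call a family $(y_j)_{j\in Q}$ of self-adjoint operators \emph{linear} if the support of every Pauli string occurring in $y_j$ meets $Q$ exactly in $\{j\}$. Equivalently, $y_j$ acts trivially on $Q\setminus\{j\}$ and $E_jy_j=0$. The basic example is
\[
x_j=E_{Q\setminus\{j\}}d_jA,\qquad j\in Q.
\]
Let $R$ be an $\ell^{-2}$-random subset of $Q$. Then
\begin{equation}\label{eq:XH}
E_{Q\setminus R}(A-E_RA)=X+H,\qquad X=\sum_{j\in R}x_j,
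\end{equation}
where $H$ collects the terms of $A$ for which $\supp s\cap Q$ lies in $R$ and has at least two elements.

\begin{lem}\label{lem:rest}
Put $h_j=E_j(x_j^2)$ and $\nu=\E_R\|A-E_RA\|_2^2$. Then
\[
x_j^2\le3h_j,\qquad\sum_{j\in Q}h_j\le\one,\qquad\sum_{j\in Q}\|x_j\|_2^2\le\ell^2\nu,\qquad\ell^2\,\E_R\|H\|_2^2\le\nu.
\]
\end{lem}
\begin{proof}
Write $A=\sum_t\sigma_t\otimes g_t$, where $t\in\{0,1,2,3\}^Q$ and the $g_t$ are self-adjoint operators on $Q^c$. Then $\sum_tg_t^2=E_Q(A^2)\le\one$. The operator $x_j$ is the sum of the three terms with $\supp t=\{j\}$, and $h_j$ is the sum of the three corresponding $g_t^2$. This gives the first two bounds, since $(b_1+b_2+b_3)^2\le3\sum_ab_a^2$ for self-adjoint $b_a$.

A term of $A$ whose support meets $Q$ occurs in $A-E_RA$ with probability at least $\ell^{-2}$, and in $H$ with probability at most $\ell^{-4}$. Parseval's identity gives the other two bounds.
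\end{proof}

\begin{lem}\label{lem:mom}
Let $(y_j)_{j\in Q}$ be linear with $\sum_jy_j^2\le b\one$, and put $Y=\ell\sum_{j\in R}y_j$. Then
\[
\E_R\|Y\|_2^2=\sum_j\|y_j\|_2^2,\qquad\E_R\|Y\|_4^4\le3b\sum_j\|y_j\|_2^2+\ell^2\sum_j\|y_j\|_4^4.
\]
\end{lem}
\begin{proof}
A product in which some index $j$ occurs exactly once is annihilated by $E_j$, so its trace is zero. This proves the identity. By the Cauchy--Schwarz inequality, $|\tau(y_iy_jy_iy_j)|\le\tau(y_i^2y_j^2)$. Therefore
\[
\E_R\tau(Y^4)\le\ell^2\sum_j\tau(y_j^4)+3\sum_{i\ne j}\tau(y_i^2y_j^2),
\]
and the last sum is at most $b\sum_j\tau(y_j^2)$.
\end{proof}

Later $Q$ will itself be random. If $Q$ is a $1/d$-random subset of $L$ and $r=|\supp s\cap L|$ satisfies $d/2<r\le d$, then
\begin{equation}\label{eq:hit}
\Pr\big[|\supp s\cap Q|=1\big]=\frac rd\Big(1-\frac1d\Big)^{r-1}\ge\frac1{2e}.
\end{equation}

\section{Proof of Theorem \ref{thm:1}}
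\subsection{A key lemma}
Lemma \ref{lem:rest} bounds the weight of the linear part at the cost of a factor $\ell^2$. The next lemma reduces this factor to $\ell$ for the part carried by small eigenvalues. This gain is the source of the exponent $1/2$ in Theorem \ref{thm:1}.

\begin{lem}\label{lem:key}
In the setting of Section \ref{sec:rr}, put $\omega_j=\tau\big(\min(x_j^2,|x_j|/\ell)\big)$. Then
\[
\sum_{j\in Q}\omega_j\le36\,\ell\;\E_R\|A-E_RA\|_1.
\]
\end{lem}
\begin{proof}
Let $\omega=\sum_j\omega_j$ and $\mu=\E_R\|A-E_RA\|_1$. Define two linear families by
\[
y_j=d_j\big(\chi_{1/\ell}(x_j)\big),\qquad z_j=x_j-y_j=d_j\big(x_j-\chi_{1/\ell}(x_j)\big).
\]
The map $d_j$ is an orthogonal projection on $L^2$, and it has norm at most $2$ on $L^1$ and $L^\infty$. Hence
\begin{equation}\label{eq:yz}
\tau(x_jy_j)=\omega_j,\qquad\|y_j\|_2^2\le\omega_j,\qquad\|y_j\|\le2/\ell,\qquad\|z_j\|_1\le2\ell\omega_j.
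\end{equation}
Since $\chi_{1/\ell}(x_j)^2\le x_j^2$, the Kadison--Schwarz inequality and Lemma \ref{lem:rest} give
\[
y_j^2\le2x_j^2+2h_j\le8h_j,\qquad E_j(y_j^2)\le h_j.
\]
Put $Y=\ell\sum_{j\in R}y_j$ and $V=\chi_{16}(Y)$. By Lemma \ref{lem:mom} with $b=8$,
\[
\E_R\|Y\|_2^2\le\omega,\qquad\E_R\|Y\|_4^4\le28\omega.
\]
Orthogonality gives $\omega=\ell\,\E_R\tau(YX)$. As $\ell X=Y+\ell\sum_{j\in R}z_j$, we obtain
\begin{equation}\label{eq:three}
\omega=\ell\,\E_R\tau(VX)+\E_R\tau\big((Y-V)Y\big)+\ell\,\E_R\sum_{j\in R}\tau\big((Y-V)z_j\big).
\end{equation}

For the first term, \eqref{eq:XH} yields
\[
\ell\,\tau(VX)=\ell\,\tau(V(X+H))-\ell\,\tau(VH)\le16\ell\|A-E_RA\|_1+\tfrac14\|V\|_2^2+\ell^2\|H\|_2^2.
\]
By Lemmas \ref{lem:rest} and \ref{lem:ns}(ii), the expectation of this is at most $17\ell\mu+\omega/4$.

By \eqref{eq:clip}, the second term in \eqref{eq:three} is at most $28\omega/256=7\omega/64$.

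Since $z_j$ acts trivially on $Q\setminus\{j\}$, the third term equals $\ell^{-1}\sum_j\tau(K_jz_j)$, where
\[
K_j=\E_R\big[E_{Q\setminus\{j\}}(Y-V)\,\big|\,j\in R\big].
\]
By \eqref{eq:clip} we have $\pm(Y-V)\le Y^2/64$. Moreover, $E_{Q\setminus\{j\}}(y_iy_{i'})=0$ for $i\ne i'$. It follows that
\[
\pm K_j\le\frac1{64}\Big(\ell^2y_j^2+\sum_{i\ne j}E_i(y_i^2)\Big)\le\frac5{64}\one.
\]
With \eqref{eq:yz}, this bounds the third term by $10\omega/64$. Altogether $\omega\le17\ell\mu+33\omega/64$, which proves the lemma.
\end{proof}

\subsection{Removing the qubits of small influence}
\begin{prop}\label{prop:light}
Let $\|A\|\le1$ and let $k\ge1$ be an integer. Suppose that $\Inf_j[A^{\le k}]\le81^{-k}$ for all $j$ in a set $L\subset[n]$. Then for $0<\delta\le1$,
\[
\|A-E_LA\|_2^2\lesssim\Big(\frac1{\sqrt\delta}+\frac1{k\delta}\Big)\NS^1_\delta[A].
\]
\end{prop}
\begin{proof}
Passing to the real or imaginary part of $A$ does not increase its norm, its influences or $\NS^1_\delta$. So we may assume $A=A^*$.

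\medskip\noindent\textbf{Case 1}: $\delta\ge1/(2k^2)$. Let $d\le1/\delta$ be a power of two, $d=1$ included, and put $\ell=(d\delta)^{-1/2}$. Then $1\le\ell^3\le(\sqrt2k)^3\le9^k$.

Fix $Q\subset L$ and $j\in Q$, and let $u_j=x_j^{\le k}$. Since $\|u_j\|_2^2\le81^{-k}$, hypercontractivity gives
\[
\ell^3\|u_j\|_4^4\le81^k\|u_j\|_2^4\le\|u_j\|_2^2.
\]
Split $x_j=x_j'+x_j''$ spectrally, where $x_j'$ carries the eigenvalues of modulus at most $1/\ell$. Then $\omega_j=\|x_j'\|_2^2+\ell^{-1}\|x_j''\|_1$. Also $\|x_j''\|_{4/3}^{4/3}\le\frac43\|x_j''\|_1$, because $\|x_j\|\le\sqrt3$. By the inequalities of H\"older and Young,
\begin{align*}
\|u_j\|_2^2&=\tau(u_jx_j')+\tau(u_jx_j'')\\
&\le\frac14\|u_j\|_2^2+\|x_j'\|_2^2+\frac{\ell^3}4\|u_j\|_4^4+\frac3{4\ell}\|x_j''\|_{4/3}^{4/3}\le\frac12\|u_j\|_2^2+\omega_j.
\end{align*}
Lemma \ref{lem:key} now gives $\sum_{j\in Q}\|u_j\|_2^2\le72\ell\,\E_R\|A-E_RA\|_1$.

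Let $Q$ be a $1/d$-random subset of $L$, so that $R$ becomes a $\delta$-random subset of $L$. Taking expectations and using \eqref{eq:hit} and Lemma \ref{lem:ns}(iii), we get
\[
\sum_{\substack{|s|\le k\\ d/2<|\supp s\cap L|\le d}}|\widehat A_s|^2\lesssim\frac{\NS^1_\delta[A]}{\sqrt{d\delta}}.
\]
The sum of the right-hand sides over $d$ is $\lesssim\delta^{-1/2}\NS^1_\delta[A]$. Every other term of $A-E_LA$ has $|s|>\min(k,1/(2\delta))$. By Lemma \ref{lem:ns}(i) and (ii), these terms have total weight $\lesssim(1+1/(k\delta))\NS^1_\delta[A]$.

\medskip\noindent\textbf{Case 2}: $\delta<1/(2k^2)$. Put $b=\lceil1/(k^2\delta)\rceil$ and $\delta'=1-(1-\delta)^b$. Then $\delta'\ge1/(2k^2)$ by \eqref{eq:elem}. Case 1 and Lemma \ref{lem:ns}(iv) give
\[
\|A-E_LA\|_2^2\lesssim k\,\NS^1_{\delta'}[A]\le kb\,\NS^1_\delta[A]\le\frac2{k\delta}\NS^1_\delta[A].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
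If $m<162$, take $J=\emptyset$ and use $\Var[A]\le\NS^1_\delta[A]/\delta$. Otherwise put $k=\lfloor\log_{162}m\rfloor$ and
\[
J=\{j:\Inf_j[A^{\le k}]>81^{-k}\}.
\]
Since $\Inf[A^{\le k}]\le k$, we have $|J|\le k\,81^k\le m$. Proposition \ref{prop:light} with $L=J^c$ proves \eqref{eq:1}.

If $A$ is quantum Boolean, let $B=E_{J^c}A$ and use the convention $\sgn0=1$. Then $\sgn B$ is a quantum Boolean function acting on $J$, and
\[
\|A-\sgn B\|_2^2=2-2\tau(|B|)\le2-2\tau(B^2)=2\|A-B\|_2^2.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
Both terms in \eqref{eq:1} are needed. Majority on $n$ bits has $\NS^1_\delta\lesssim\sqrt\delta$ \cite{O}, and its squared distance from the $m$-juntas tends to $1$ as $n\to\infty$. Next consider the address function with $a=\lceil\log_2(2m)\rceil$ address bits. It has $\NS^1_\delta\le(a+1)\delta$. Each of its monomials contains a target bit, and each target bit has influence $2^{-a}$. So its squared distance from the $m$-juntas is at least $1/2$.
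\end{remark}

\begin{remark}
Taking $L=[n]$ and $\delta\to0$ in Proposition \ref{prop:light} gives $\max_j\Inf_j[A]\ge2^{-C\Inf^1[A]/\Var[A]}$. As $\Inf_j[A]\le\Inf^1_j[A]$, this recovers \cite[Theorem 1.1]{BGX}.
\end{remark}

\section{Proof of Theorem \ref{thm:2}}
\subsection{Two commutator estimates}
A classical Boolean function satisfies $\|f-E_Rf\|_1=\|f-E_Rf\|_2^2$. In the quantum case one direction of this identity survives against test operators that almost commute with $A$. The algebra is that of a pair of projections, as in \cite{ASS}.

\begin{lem}\label{lem:bool}
Let $A$ be a quantum Boolean function. For every operator $G$ and every $R\subset[n]$,
\[
|\tau(G(A-E_RA))|\le\|G\|\,\|A-E_RA\|_2^2+\tfrac12\|[G,A]\|_2\,\|A-E_RA\|_2.
\]
\end{lem}
\begin{proof}
Let $\sigma$ be a uniformly random Pauli string supported in $R$, and put $D=A-\sigma A\sigma$. Then $\E D=A-E_RA$ and $\E\|D\|_2^2=2\|A-E_RA\|_2^2$. Both $A$ and $\sigma A\sigma$ have square $\one$, so $AD+DA=D^2$. Hence $2D=AD^2+D-ADA$, and
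\[
2\tau(GD)=\tau(GAD^2)+\tau\big((G-AGA)D\big).
\]
Take expectations and note that $\|G-AGA\|_2=\|[G,A]\|_2$.
\end{proof}

The next lemma supplies such test operators. Its exponent involves only the smaller of the two degrees, which is essential below. A different use of the near commutativity of qubits with small influence is the invariance principle of Qin and Yao \cite{QY}.

\begin{lem}\label{lem:comm}
Let $1\le k\le K$ be integers. If $B$ has degree at most $K$ and $G$ has degree at most $k$, then
\[
\|[B,G]\|_2\le(8K/k)^{2k}\,\|B\|_2\,\max_j\|d_jG\|_2.
\]
\end{lem}
\begin{proof}
Given $s$ and $t$, let $D$ be the set of $j$ for which $s_j$ and $t_j$ are nonzero and distinct. Then
\[
[\sigma_s,\sigma_t]=\big(1-(-1)^{|D|}\big)\sigma_s\sigma_t=-\sum_{\emptyset\ne I\subset D}(-2)^{|I|}\sigma_s\sigma_t.
\]
Also $d_I(d_I\sigma_s\cdot d_I\sigma_t)$ equals $\sigma_s\sigma_t$ if $I\subset D$, and vanishes otherwise. By bilinearity,
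\[
Z:=[B,G]=-\sum_{1\le|I|\le k}(-2)^{|I|}d_I(d_IB\cdot d_IG).
\]
Put $\lambda=K/k$, $p=2+2/\lambda$ and $q=2+2\lambda$, so that $1/p+1/q=1/2$. Pairing the last identity with $Z$ gives
\[
\|Z\|_2^2\le2^k\sum_{1\le|I|\le k}\|d_IZ\|_2\|d_IB\|_p\|d_IG\|_q.
\]
By \eqref{eq:hyp}, for $I\ne\emptyset$,
\[
\|d_IB\|_p\le e^k\|d_IB\|_2,\qquad\|d_IG\|_q\le(3\lambda)^{k/2}\max_j\|d_jG\|_2.
\]
A set of size at most $2K$ has at most $(2e\lambda)^k$ subsets of size at most $k$. Since $Z$ and $B$ have degree at most $2K$, the Cauchy--Schwarz inequality gives
\[
\sum_{|I|\le k}\|d_IZ\|_2\|d_IB\|_2\le(2e\lambda)^k\|Z\|_2\|B\|_2.
\]
The lemma follows because $4\sqrt3\,e^2\lambda^{3/2}\le(8\lambda)^2$.
\end{proof}

\subsection{An estimate for one dyadic level}
For the rest of this section, $A$ and $\theta$ are as in Theorem \ref{thm:2}, and $w=\log(1/\theta)$.

\begin{prop}\label{prop:level}
Let $d\ge1$ be an integer and $\ell\ge1$. If $w\ge42\,d\log^2(e\ell)$, then
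\[
W_{\sim d}[A]\lesssim\ell\;\NS_{1/(d\ell^2)}[A].
\]
\end{prop}
\begin{proof}
Put $\delta=1/(d\ell^2)$, $N=\NS_\delta[A]$ and $t=1/(2d)$. We use the notation of Section \ref{sec:rr}, with $Q$ a $1/d$-random subset of $[n]$. The symbol $\E$ refers to both $Q$ and $R$. The set $R$ is $\delta$-random, so $\E\nu=N$. Define
\[
y_j=P_tx_j,\qquad Y=\ell\sum_{j\in R}y_j=\ell P_tX,\qquad V=\chi_6(Y),\qquad G=P_tV,
\]
and let $\omega=\E\|Y\|_2^2$. By \eqref{eq:hit} and Lemmas \ref{lem:rest} and \ref{lem:mom},
\begin{equation}\label{eq:omega}
\frac1{2e^2}W_{\sim d}[A]\le\omega\le\ell^2N.
\end{equation}

We first show that $G$ correlates with $X$. The family $(y_j)$ is linear, and $\sum_jy_j^2\le P_t(\sum_jx_j^2)\le3\cdot\one$. Let $p=1+e^{1/d}$, so that $2+1/d\le p\le4$. By \eqref{eq:hyp} and the assumption on $w$,
\[
\|y_j\|_4^4\le3\|y_j\|_p^p\le3\|x_j\|_2^p\le3\theta^{1/(2d)}\|x_j\|_2^2\le3\ell^{-4}\|x_j\|_2^2.
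\]
Lemmas \ref{lem:mom} and \ref{lem:rest} therefore give $\E\|Y\|_4^4\le9\omega+3N$. By \eqref{eq:clip},
\begin{equation}\label{eq:lower}
\ell\,\E\tau(GX)=\E\tau(VY)\ge\omega-\frac{9\omega+3N}{36}\ge\frac34\omega-N.
\end{equation}

Next we show that
\begin{equation}\label{eq:GA}
\big(\E\|[G,A]\|_2^2\big)^{1/2}\le20\sqrt N.
\end{equation}
Let $k=\lceil2d\log(e\ell)\rceil$, $K=\lceil\ell^2\rceil k$ and $G'=\chi_6(G^{\le k})$. We estimate the three terms of
\[
[G,A]=[G-G',A]+[G',A^{>K}]+[G',A^{\le K}-\tau(A)\one].
\]
As $\|G\|\le6$, we have $G=\chi_6(G)$. So \eqref{eq:lip} gives
\[
\|G-G'\|_2\le\|G^{>k}\|_2\le e^{-tk}\|V\|_2\le\|Y\|_2/\ell.
\]
By \eqref{eq:omega}, the first term contributes at most $2\sqrt N$ to \eqref{eq:GA}. Since $K\ge1/\delta$, Lemma \ref{lem:ns}(i) bounds the norm of the second term by $12\|A^{>K}\|_2\le17\sqrt N$.

For the third term, note that $|\widehat Y_s|\le\ell|\widehat A_s|$ for all $s$. The operator $\chi_6(E_iY)$ acts trivially on qubit $i$. Hence, by \eqref{eq:lip},
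\[
\|d_iG^{\le k}\|_2\le\|d_iV\|_2\le\|V-\chi_6(E_iY)\|_2\le\|d_iY\|_2\le\ell\sqrt\theta.
\]
We have $K/k\le2\ell^2$, $k\le3d\log(e\ell)$ and $\Var[A]\le d\ell^2N$. By \eqref{eq:lip} and Lemma \ref{lem:comm}, the norm of the third term is at most
\[
(16\ell^2)^{2k}\,\ell^2\sqrt{d\theta N}\le\exp\big(21d\log^2(e\ell)-w/2\big)\sqrt N\le\sqrt N.
\]
This proves \eqref{eq:GA}.

Finally, $G$ acts trivially on $Q\setminus R$, so \eqref{eq:XH} gives $\tau(GX)=\tau(G(A-E_RA))-\tau(GH)$. By Lemma \ref{lem:bool}, \eqref{eq:GA} and Lemma \ref{lem:rest},
\[
\ell\,\E\tau(GX)\le16\ell N+\tfrac14\E\|G\|_2^2+\ell^2\E\|H\|_2^2\le16\ell N+\tfrac14\omega+N.
\]
Comparison with \eqref{eq:lower} shows that $\omega\le36\ell N$. Now apply \eqref{eq:omega}.
\end{proof}

In the two proofs below, $d$ runs over powers of two and $N=\NS_\delta[A]$.

\begin{proof}[Proof of \eqref{eq:2a}]
If $w<1$, use $\Var[A]\le N/\delta$. Assume $w\ge1$. Choose $C_1\ge1$ such that $x\ge42\log^2(ex^2)$ for all $x\ge C_1$, and put $D=\min(w/C_1,1/\delta)$. For $d\le D$, Proposition \ref{prop:level} applies with
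\[
\ell=\min\big((w/d)^2,(d\delta)^{-1/2}\big).
\]
Since $1/(d\ell^2)\ge\delta$, Lemma \ref{lem:ns}(i) then gives
\[
W_{\sim d}[A]\lesssim\frac N{d\ell\delta}\le\Big(\frac d{w^2\delta}+\frac1{\sqrt{d\delta}}\Big)N.
\]
The sum over $d\le D$ is $\lesssim(1/(w\delta)+\delta^{-1/2})N$. The rest of the variance is at most $W_{>D/2}[A]\lesssim(1+1/(w\delta))N$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:2b}]
Let $b\ge2$ be an absolute constant, to be fixed below. Suppose that $w\ge42bk$, and put $\delta=1/(bk)$. For $d<2k$ let $\ell=(d\delta)^{-1/2}\ge1$. Then $d\log^2(e\ell)\le d\ell^2=bk$, so Proposition \ref{prop:level} gives
\begin{equation}\label{eq:Wd}
W_{\sim d}[A]\lesssim(d\delta)^{-1/2}N.
\end{equation}
By \eqref{eq:elem},
\[
N\le W_{>k}[A]+\sum_{d<2k}d\delta\,W_{\sim d}[A]\le W_{>k}[A]+C_2b^{-1/2}N,
\]
where $C_2$ does not depend on $b$. Fix $b\ge4C_2^2$, so that $N\le2W_{>k}[A]$. Summing \eqref{eq:Wd}, we conclude that
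\[
\Var[A]\lesssim W_{>k}[A]+\delta^{-1/2}N\lesssim\sqrt k\,W_{>k}[A].\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:3}}
\subsection{A sufficient condition}
We evaluate operators in product states, as in \cite{HCP,VZ}. We then bias a random point in the direction of the gradient, an idea used for bounded functions in \cite{DFKO}. Unitarity enters through the fact that $(A^{\le k})^*A^{\le k}-\one$ is both small and of low degree.

\begin{proof}[Proof of Theorem \ref{thm:3}(i)]
Let $W\in(0,1]$ be any upper bound for $W_{>k}[A]$. It suffices to prove the estimate with $W$ in place of $W_{>k}[A]$. Put
\[
F=A^{\le k},\qquad\Delta=F^*F-\one,\qquad T=W^{-1/(4k)}\ge1.
\]
Since $\Delta=F^*(F-A)+(F-A)^*A$, we have $\|\Delta\|_1\le2\sqrt W$. The degree of $\Delta$ is at most $2k$, so \eqref{eq:12} gives $\|\Delta\|_2\le2\cdot9^k\sqrt W$.

Let $\Omega=[n]\times\{1,2,3\}$. For an operator $B$ and $x\in\R^\Omega$, define
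\[
f_B(x)=\sum_s\widehat B_s\prod_{j\in\supp s}x_{j,s_j}=\tau(B\rho_x),\qquad\rho_x=\bigotimes_{j=1}^n\Big(\one+\sum_{a=1}^3x_{j,a}\sigma_a\Big).
\]
If $\|x\|_\infty\le1/2$, then $\rho_x\ge0$ and $\tau(\rho_x)=1$. In that case
\begin{equation}\label{eq:state}
|f_F(x)|^2\le\tau(F^*F\rho_x)\le1+|f_\Delta(x)|.
\end{equation}
Let $x$ be uniform on $\{-\frac14,\frac14\}^\Omega$, and put
\[
\mathcal K=\{v\in\R^\Omega:\|v\|_\infty\le\tfrac14,\ \|v\|_2\le T\},\qquad\Lambda(x)=\max_{v\in\mathcal K}|f_F(x+v)|.
\]
The polynomial $f_\Delta$ is multi-affine, so $f_\Delta(x+v)=\sum_{|S|\le2k}\partial_Sf_\Delta(x)\prod_{i\in S}v_i$. For $v\in\mathcal K$,
\[
\sum_{|S|\le2k}\prod_{i\in S}v_i^2\le\sum_{r\le2k}\frac{T^{2r}}{r!}\le eT^{4k},\qquad\E\sum_S|\partial_Sf_\Delta(x)|^2=\sum_s\Big(\frac{17}{16}\Big)^{|s|}|\widehat\Delta_s|^2.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:state},
\[
\E\Lambda^2\le1+\sqrt e\,T^{2k}(17/16)^k\|\Delta\|_2\le5\cdot10^k.
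\]

For $v\in\mathcal K$, Bernstein's inequality for the polynomial $t\mapsto f_F(x+tv)$ on $[-1,1]$ gives $|\sum_iv_i\partial_if_F(x)|\le k\Lambda(x)$. The set $\mathcal K$ is invariant under changes of sign. Treating real and imaginary parts separately, we get
\[
\sum_i|v_i|\,|\partial_if_F(x)|\le2k\Lambda(x).
\]
For $i=(j,a)$ let $\alpha_i=(\sum_{s:s_j=a}|\widehat F_s|^2)^{1/2}$. The commutative case of \eqref{eq:12} gives $\E|\partial_if_F(x)|\ge12^{-k}\alpha_i$. Taking expectations, we obtain
\begin{equation}\label{eq:K}
\sum_i|v_i|\alpha_i\le2k\,12^k\sqrt{5\cdot10^k}\le171^k=:\Gamma\qquad(v\in\mathcal K).
\end{equation}

Let $m'=\min(m,\lceil T^2\rceil)$. We may assume $m'<n$, since otherwise $J=[n]$ works. Let $I\subset\Omega$ index the $m'$ largest $\alpha_i$, and put $\eta^2=\sum_{i\notin I}\alpha_i^2$. The vector $\frac141_I$ lies in $\mathcal K$, so $\alpha_i\le4\Gamma/m'$ for $i\notin I$. If $\eta>0$, the vector
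\[
v_i=\min\Big(\frac{m'}{16\Gamma},\frac T\eta\Big)\alpha_i1_{i\notin I}
\]
therefore lies in $\mathcal K$ too. By \eqref{eq:K}, either $\eta^2\le16\Gamma^2/m'$ or $\eta\le\Gamma/T$. Let $J$ be the set of qubits that occur in $I$. Then $|J|\le m$, and
\[
\|A-E_{J^c}A\|_2^2\le W+\sum_{j\notin J}\Inf_j[F]\le W+\eta^2\le W+16\Gamma^2\Big(\frac1m+W^{1/(2k)}\Big).\qedhere
\]
\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of Theorem \ref{thm:3}(ii)]
Put $h=\lfloor k/2\rfloor$, $r=\lfloor k/4\rfloor$, $N=2^h-1$ and $\eta=3\sqrt\eps\le1$. There are pairwise anticommuting Pauli strings $\gamma_0,\dots,\gamma_N$ of degree $h$. This is the standard tree construction (see \cite{JKMN}): start from $\sigma_1,\sigma_3$, and repeatedly replace each string $\gamma$ by $\sigma_1\otimes\gamma\otimes\one$ and $\sigma_3\otimes\one\otimes\gamma$.

Add $NM$ further qubits $(i,l)$, where $M$ is large, and let $Z_{i,l}$ be $\sigma_3$ on qubit $(i,l)$. Define
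\[
g_i=\frac1{\sqrt M}\sum_{l=1}^MZ_{i,l},\qquad S=\frac1{\sqrt N}\sum_{i=1}^N\gamma_ig_i,\qquad\zeta=S^2=\frac1N\sum_{i=1}^Ng_i^2,\qquad B=\gamma_0+\eta S.
\]
Then $B^2=\one+\eta^2\zeta$, so $A=B(\one+\eta^2\zeta)^{-1/2}$ is a quantum Boolean function. The operator $\zeta$ has degree at most two, with $\tau(\zeta)=1$ and $\|\zeta-\one\|_2^2\le2/N$.

Let $\pi$ be the Taylor polynomial of degree $r-1$ of $(1+u)^{-1/2}$ at $u=\eta^2$. For $u\ge0$ the remainder is at most $|u-\eta^2|^r$. The operator $B\pi(\eta^2\zeta)$ has degree at most $h+2r-1\le k$, and $\|B\|_4^2\le3$. By H\"older's inequality and \eqref{eq:hyp},
\[
W_{>k}[A]\le3\eta^{4r}\|\zeta-\one\|_{4r}^{2r}\le3\Big(\frac{32r^2\eta^4}N\Big)^r=2^{-k^2/8+O(k\log k)}\eps^{2r}.
\]
For large $k$ this is at most $(2^{-k}\eps)^{k/10}$.

On the other hand, Jensen's inequality for the state $\tau(\zeta\,\cdot)$ gives
\[
\tau(AS)=\eta\,\tau\big(\zeta(\one+\eta^2\zeta)^{-1/2}\big)\ge\eta\big(1+\eta^2\tau(\zeta^2)\big)^{-1/2}\ge\eta/2.
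\]
Let $A'$ act on a set $J$ of at most $m$ qubits. Obtain $S'$ from $S$ by deleting the terms $\gamma_iZ_{i,l}$ with $(i,l)\in J$. Then $\tau(A'S')=0$, $\|S'\|_2\le1$ and $\|S-S'\|_2^2\le m/(NM)$. For large $M$,
\[
\|A-A'\|_2\ge\tau(AS')\ge\eta/2-\sqrt{m/(NM)}>\eta/3=\sqrt\eps.\qedhere
\]
\end{proof}

\begin{remark}
For unitaries, the exponent $1/(2k)$ in part (i) cannot be increased for any $k$. Let $p$ be a polynomial of degree $k$ with $|p(t)|^2=1+t^{2k}$ on $\R$ and all zeros in the upper half-plane, so that $p'(0)\ne0$. Put $A=(p/|p|)(\eta g_1)$, with $M\ge2m$. Then $\|A-p(\eta g_1)\|_2=O_k(\eta^{2k})$, so $W_{>k}[A]=O_k(\eta^{4k})$. However, $A=p(0)\one+\eta p'(0)g_1+O_k(\eta^2)$ in $L^2$. For small $\eta$, its squared distance from the $m$-juntas is therefore at least $c_k\eta^2$.
\end{remark}

\section{Proof of Theorem \ref{thm:4}}
We perturb a single Pauli matrix so that the leading term of degree $k$ is a commutator, spread evenly over the other qubits.

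\begin{proof}[Proof of Theorem \ref{thm:4}]
For a set $S$ of qubits let $\sigma_a^S$ be the product of the matrices $\sigma_a$ on $S$. On the last $n-1$ qubits define
\[
u=\sum_{|S|=3}\sigma_1^S,\qquad v=\sum_{|S'|=k-2}\sigma_2^{S'}.
\]
For small $t>0$ let $B=\sigma_3\otimes\one+t^2\sigma_1\otimes u+t^3\sigma_2\otimes v$. Then
\[
B^2=\one+t^4\,\one\otimes u^2+it^5\sigma_3\otimes[u,v]+t^6\,\one\otimes v^2.
\]
As $t\to0$ with $n$ fixed, the quantum Boolean function $A_t=B(B^2)^{-1/2}$ satisfies
\[
A_t=B-\frac{t^4}2\sigma_3\otimes u^2-\frac{it^5}2\one\otimes[u,v]+O(t^6).
\]
Its trace tends to zero and takes finitely many values, so it is zero for small $t$. Since $k\ge8$, the first two terms have degree at most $k-1$.

The commutator $[\sigma_1^S,\sigma_2^{S'}]$ vanishes unless $|S\cap S'|$ is odd. In that case it is a nonzero multiple of a Pauli string with support $S\cup S'$, and this string determines $S$ and $S'$. Hence $[u,v]$ has degree $k$, and its part $U$ of degree $k$ comes from the pairs with $|S\cap S'|=1$. In particular $U\ne0$. By symmetry, $\|d_IU\|_2^2=\binom{n-1}k^{-1}\|U\|_2^2$ for every set $I$ of $k$ qubits among the last $n-1$.

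For $|I|=k$, only the terms of degree at least $k$ contribute to $d_IA_t$. These terms add up to $-\frac i2t^5\,\one\otimes U+O(t^6)$. Therefore
\[
\lim_{t\to0}\frac{\max_{|I|=k}\|d_IA_t\|_2^2}{W_{\ge k}[A_t]}=\binom{n-1}k^{-1},
\]
and it suffices to take $t$ small.
\end{proof}

\section{Summary and Discussions}
\subsection{High order influences}
In the examples of Section 6, the weight $W_{\ge k}[A]$ is very small. They leave open whether \eqref{eq:high} holds for $p=2$ when this weight is bounded below. They also do not cover the orders $2\le k\le7$.

\subsection{Polynomial bounds}
The exponential size of the junta in Theorem \ref{thm:1} is unavoidable. For a contraction of degree at most $d$, one may nevertheless hope for a single qubit of influence at least $(\Var[A]/d)^{O(1)}$. This is the quantum analog of the Aaronson--Ambainis conjecture, whose classical case was proved by Turturean \cite{Tur}. Our arguments lose a factor exponential in the degree through hypercontractivity, and they do not decide this question.

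\begin{thebibliography}{99}
\bibitem{ASS} J. Avron, R. Seiler and B. Simon, \emph{The index of a pair of projections}, J. Funct. Anal. 120 (1994).
\bibitem{BGX} D. P. Blecher, L. Gao and B. Xu, \emph{Geometric influences on quantum Boolean cubes}, arXiv:2409.00224.
\bibitem{Bou} J. Bourgain, \emph{On the distribution of the Fourier spectrum of Boolean functions}, Israel J. Math. 131 (2002).
\bibitem{CL} F. Chang and P. Li, \emph{Quantum Talagrand-type inequalities via variance decay}, arXiv:2601.01900.
\bibitem{DFKO} I. Dinur, E. Friedgut, G. Kindler and R. O'Donnell, \emph{On the Fourier tails of bounded functions over the discrete cube}, Israel J. Math. 160 (2007).
\bibitem{EKLM} R. Eldan, G. Kindler, N. Lifshitz and D. Minzer, \emph{Isoperimetric inequalities made simpler}, arXiv:2204.06686.
\bibitem{Fri} E. Friedgut, \emph{Boolean functions with low average sensitivity depend on few coordinates}, Combinatorica 18 (1998).
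\bibitem{HM} U. Haagerup and M. Musat, \emph{On the best constants in noncommutative Khintchine-type inequalities}, J. Funct. Anal. 250 (2007).
\bibitem{HCP} H.-Y. Huang, S. Chen and J. Preskill, \emph{Learning to predict arbitrary quantum processes}, PRX Quantum 4 (2023).
\bibitem{JKMN} Z. Jiang, A. Kalev, W. Mruczkiewicz and H. Neven, \emph{Optimal fermion-to-qubit mapping via ternary trees with applications to reduced quantum states learning}, Quantum 4 (2020).
\bibitem{JLLZ1} Y. Jiao, W. Lin, S. Luo and D. Zhou, \emph{Quantum KKL-type inequalities revisited}, arXiv:2411.12399.
\bibitem{JLLZ2} Y. Jiao, W. Lin, S. Luo and D. Zhou, \emph{The quantum KKL conjecture}, arXiv:2609.21900.
\bibitem{JX} M. Junge and Q. Xu, \emph{Noncommutative Burkholder/Rosenthal inequalities II: applications}, Israel J. Math. 167 (2008).
\bibitem{KKL} J. Kahn, G. Kalai and N. Linial, \emph{The influence of variables on Boolean functions}, Proc. 29th FOCS (1988).
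\bibitem{KKO} G. Kindler, N. Kirshner and R. O'Donnell, \emph{Gaussian noise sensitivity and Fourier tails}, Israel J. Math. 225 (2018).
\bibitem{MO} A. Montanaro and T. J. Osborne, \emph{Quantum boolean functions}, Chicago J. Theoret. Comput. Sci. (2010), arXiv:0810.2435.
\bibitem{O} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.
\bibitem{P} T. Przyby\l owski, \emph{KKL theorem for the influence of a set of variables}, preprint, 2024.
\bibitem{QY} M. Qin and P. Yao, \emph{Nonlocal games with noisy maximally entangled states are decidable}, SIAM J. Comput. 50 (2021).
\bibitem{RWZ} C. Rouz\'e, M. Wirth and H. Zhang, \emph{Quantum Talagrand, KKL and Friedgut's theorems and the learnability of quantum Boolean functions}, Comm. Math. Phys. 405 (2024), arXiv:2209.07279.
\bibitem{Tur} D. Turturean, \emph{A proof of the Aaronson--Ambainis conjecture}, arXiv:2611.09773.
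\bibitem{VZ} A. Volberg and H. Zhang, \emph{Noncommutative Bohnenblust--Hille inequalities}, Math. Ann. 389 (2024), arXiv:2210.14468.
\end{thebibliography}
\end{document}
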